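\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of Type-II blow-up for noncompact MCF]
{A short proof of Type-II curvature blow-up for mean curvature flow of
noncompact hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mean curvature flow; convex graphs; Type-II singularities; bowl soliton.}
\subjclass[2020]{53E10 (primary), 35K59 (secondary)}

\begin{abstract}
We give a short proof of the theorem of Isenberg and Wu on Type-II blow-up
for noncompact mean curvature flow. The proof applies to every rotationally
symmetric, strictly convex graph over a ball whose height is asymptotic to a
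positive multiple of $d^{1/2-\gamma}$, where $d$ is the distance to the
boundary and $\gamma>1/2$. Near the vanishing time $T$: (1) The curvature is
largest at the tip, where it is asymptotic to an explicit multiple of
$(T-t)^{-(\gamma+1/2)}$. (2) The blow-up at the tip converges to the bowl
soliton. (3) The end approaches the shrinking cylinder at its initial rate.
We use one explicit barrier and a comparison of the solution with its own
rescalings. No matching of asymptotic expansions is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A family of hypersurfaces $\Gamma_t\subset\RR^{n+1}$ is a mean curvature
flow (MCF) if its normal velocity is its mean curvature vector. Suppose that
the second fundamental form $h$ becomes unbounded as $t\nearrow T<\infty$.
The blow-up is of \emph{Type-I} if $(T-t)^{1/2}\sup_{\Gamma_t}|h|$ stays
bounded, and of \emph{Type-II} otherwise.

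Closed convex hypersurfaces have Type-I blow-up \cite{Hui84}. Compact
Type-II solutions were found by Altschuler, Angenent and Giga \cite{AAG}.
Angenent and Vel\'azquez \cite{AV97} constructed such solutions with precise
asymptotics, for a discrete set of rates. In the noncompact setting, S\'aez
and Schn\"urer \cite{SS14} showed that a complete graph over a ball stays
smooth, and disappears at infinity when the enclosing cylinder collapses.
Isenberg and Wu \cite{IW} proved that such graphs realize every rate
$(T-t)^{-(\gamma+1/2)}$ with $\gamma>1/2$, and described the solutions near
the tip and near infinity. The purpose of this paper is to give a simpler
proof of their theorem.

Fix an integer $n\ge2$ and real numbers $\gamma>1/2$, $\tilde A>0$ and $T>0$.
Throughout, we write
\[
 m=n-1,\qquad \alpha=\gamma-\tfrac12,\qquad
 \rho(t)=\sqrt{2m(T-t)},\qquad \sigma(r,t)=T-t-\frac{r^2}{2m}.
\]
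Thus $\rho(t)$ is the radius of the cylinder that collapses at time $T$, and
the inside of this cylinder corresponds to
\[
 D=\{(r,t): t\ge0,\ \sigma(r,t)>0\}=\{(r,t):0\le t<T,\ |r|<\rho(t)\}.
\]
We call $\{|r|=\rho(t),\ 0\le t<T\}$ the \emph{lateral boundary} of $D$.
If $X(r,t)$ is even in $r$, then the graphs
$\Gamma_t=\{(X(|\xi|,t),\xi):\xi\in\RR^n,\ |\xi|<\rho(t)\}$ move by MCF
exactly when
\begin{equation}\label{eq:X}
 X_t=\frac{X_{rr}}{1+X_r^2}+\frac{m}{r}X_r .
\end{equation}
At the \emph{tip} $r=0$, the quotient $X_r/r$ is read as $X_{rr}$.

Let $\mathscr G$ be the set of graphs of those smooth even functions $X_0$ on
$(-\rho(0),\rho(0))$ that satisfy
\begin{equation}\label{eq:G}
 X_0''>0
 \qquad\text{and}\qquad
 \lim_{r\nearrow\rho(0)}\sigma(r,0)^{\alpha}X_0(r)=\tilde A .
\end{equation}
To state the result we use the rescaled variables of \cite{IW},
\[
 \tau=-\log(T-t),\qquad \phi=(T-t)^{-1/2}r,\qquad
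 y(\phi,\tau)=(T-t)^{\alpha}X(r,t).
\]

\begin{thm}\label{thm:main}
The set $\mathscr G$ consists of smooth, complete, noncompact, rotationally
symmetric, strictly convex hypersurfaces. It is nonempty, and it is open in
the Whitney $C^2$ topology on the profiles $X_0$. The MCF $\Gamma_t$ starting
from any member of $\mathscr G$ exists for $0\le t<T$, lies inside the
cylinder of radius $\rho(t)$, and escapes to spatial infinity as
$t\nearrow T$. It has the following properties.
\begin{enumerate}
\item For all $t$ near $T$, both $|h|$ and the mean curvature attain their
maxima at the tip, and
\[
 \lim_{t\nearrow T}\,(T-t)^{\gamma+1/2}\sup_{\Gamma_t}|h|
 =\frac{\alpha\tilde A}{\sqrt n}.
\]
\item Let $\tilde P$ be the profile \eqref{eq:P} of the bowl soliton. Then
\[
 \lim_{\tau\to\infty}e^{2\gamma\tau}
 \bigl(y(e^{-\gamma\tau}z,\tau)-y(0,\tau)\bigr)
 =\frac{\tilde P(\alpha\tilde Az)}{\alpha\tilde A}
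\]
in $C^1$ on compact $z$ intervals.
\item Uniformly in $\tau$,
\[
 \lim_{y\to\infty}\frac{2(n-1)-\phi^2}{y^{1/(1/2-\gamma)}}
 =2(n-1)\tilde A^{1/\alpha}.
\]
Moreover, $(1-\phi^2/2m)^{\alpha}\,y(\phi,\tau)\to\tilde A$ as
$\tau\to\infty$, uniformly in $\phi$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{IW}, which asserts the existence of some
open set of initial data with these properties, with two-sided bounds in
place of the exact constants in (1) and (3). Part (2) and the last assertion
of (3) say that the flow follows the interior and exterior formal solutions of
\cite{IW}. That paper does not name a topology. The topology has to control
the end of the hypersurface, since the end determines $\gamma$ and $\tilde A$.
Note that \eqref{eq:G} requires neither that $T$ be small nor that the
initial tip resemble the soliton.

The proof in \cite{IW} builds subsolutions and supersolutions in two regions
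from matched expansions, orders and patches them, and then appeals to
\cite[pp.~51--58]{AV97} for convergence at the tip. The sequel \cite{IWZ}
treats $\gamma=1/2$ by the same method. Our argument runs as follows. A single
logarithmic barrier, which is the same for all $\gamma$, shows that
$\sigma^\alpha X\to\tilde A$ as $\sigma\to0$. Comparing $X$ with its parabolic
rescalings shows that the slope $X_r$ is nondecreasing along the parabolas
$r=\mathrm{const}\cdot\sqrt t$. This monotonicity allows us to differentiate
the height asymptotics in time. The outcome is an integrated form of the
soliton equation, with a small error, and it gives both the blow-up rate and
the limit at the tip. From the literature we need only the existence of the
bowl soliton and the standard theory of entire graphs, which is stated in
Section~\ref{sec:barriers}.

Several of these ideas have precedents. Maurer \cite[Theorem 12]{Mau} used
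barriers over annuli to relate the height of the tip to the initial growth,
for a range of rates. Comparison with rescalings is the device of B\'enilan
and Crandall \cite{BC}. At the tip, it gives here a special case of Hamilton's
Harnack inequality \cite{Ham}. That inequality has been used to prove
convergence to translators, for example in \cite{CCD}. Our differentiation
step adapts the proof of the monotone density theorem
\cite[Theorem 1.7.2]{BGT}. It is applied to the area under the profile, a
quantity that Sobnack and Topping \cite{ST} use in a Harnack estimate for
curve shortening flow. Lemma~\ref{lem:monotone} is an elementary case of the
Sturmian principle; see \cite{Mat,AAG}. Finally, locating the largest
curvature by comparing the two principal curvatures comes from \cite{ADS19}
and \cite{IW}, although we prove the comparison differently.

The plan of the paper is as follows. Section~\ref{sec:formal} records the two
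model solutions. Section~\ref{sec:barriers} proves the height estimate and
constructs the flow. Section~\ref{sec:monotone} proves the monotonicity of the
slope, and Section~\ref{sec:interior} deduces the behavior near the tip.
Section~\ref{sec:proof} locates the largest curvature and completes the proof.

\section{The formal solutions}\label{sec:formal}

\subsection{Exterior region}
If the second-order term is dropped from \eqref{eq:X}, what remains is
$X_t=mX_r/r$, which is solved by every function of $\sigma$. In rescaled
variables, the function $\tilde A\sigma^{-\alpha}$ becomes the exterior formal
solution $\tilde A(1-\phi^2/2m)^{-\alpha}$ of \cite{IW}. Indeed,
\begin{equation}\label{eq:dictionary}
 (1-\phi^2/2m)^{\alpha}\,y=\sigma^\alpha X .
\end{equation}

From now on we fix $X_0$ satisfying \eqref{eq:G}, and we define $f$ on
$(0,T]$ by
\[
 X_0(r)=f(\sigma(r,0)).
\]
Then $f$ is decreasing, and $\delta^\alpha f(\delta)\to\tilde A$ as
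$\delta\searrow0$.

\subsection{Interior region}
The bowl soliton is the solution $\tilde P(r)+t$ of \eqref{eq:X}, where
$\tilde P$ is the unique smooth even function on $\RR$ with
\begin{equation}\label{eq:P}
 \frac{\tilde P''}{1+(\tilde P')^2}+\frac mz\tilde P'=1,
 \qquad \tilde P(0)=\tilde P'(0)=0 ;
\end{equation}
see \cite{AV97,CSS}. Put $Q=\tilde P'$. Then $Q'(0)=1/n$, and integration of
\eqref{eq:P} gives
\begin{equation}\label{eq:Q}
 \arctan Q(z)+m\int_0^z\frac{Q(\zeta)}{\zeta}\,d\zeta=z .
\end{equation}
We also have
\begin{equation}\label{eq:Qlower}
 Q(z)>\frac z{n+1}\qquad\text{for } z>0 .
\end{equation}
Indeed, this holds for small $z$. At a first point of equality we would have
$Q'\le1/(n+1)$, whereas \eqref{eq:P} would give $Q'\ge 2/(n+1)$.

\section{Upper and lower barriers}\label{sec:barriers}

By a \emph{solution on $D$} we mean a continuous function on $D$, even in $r$,
which is smooth and satisfies \eqref{eq:X} for $t>0$. We call it
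\emph{convex} if $X_{rr}\ge0$. A convex solution is nondecreasing in $|r|$
and in $t$.

\begin{lemma}\label{lem:height}
Let $X$ be a solution on $D$.
\begin{enumerate}
\item[(i)] If $X$ is convex and $X(\cdot,0)=X_0$, then $X\ge f(\sigma)$.
\item[(ii)] If $X(\cdot,0)\le X_0$ and $0<\delta<T$, then
\[
 X\le f(\delta)+3\log\frac T{\sigma-\delta}+2T
 \qquad\text{wherever }\sigma>\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each point of $D$ is joined to $\{t=0\}$ by a level curve of $\sigma$.
Along this curve $dr/dt=-m/r$, and so $dX/dt=X_{rr}/(1+X_r^2)\ge0$.

(ii) Put $s=\sigma-\delta$. On $D\cap\{s>0\}$, where $s\le T-\delta-t<T$,
define
\[
 B=f(\delta)+\log\frac Ts+2\log\frac T{T-\delta-t}+2t .
\]
Then $B_r=r/(ms)$. We claim that $B$ is a strict supersolution:
\[
 \frac{B_{rr}}{1+B_r^2}=\frac{ms+r^2}{m^2s^2+r^2}
 \;<\;2+\frac2{T-\delta-t}=B_t-\frac mrB_r .
\]
If $r^2\ge ms$, the left side is less than $2$. If $r^2<ms$, it is less than
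$1+1/s$, and $T-\delta-t=s+r^2/2m<2s$. This proves the claim.

At $t=0$ we have $X\le f(\sigma)\le f(\delta)\le B$. As $s\to0$ we have
$B\to\infty$, while $X$ is bounded on the compact set $D\cap\{s\ge0\}$. So if
$X-B$ were positive somewhere, it would attain its maximum at a point with
$s>0$ and $t>0$. There $X_t=B_t$, $X_r=B_r$ and $X_{rr}\le B_{rr}$, which
contradicts the claim. Hence $X\le B\le f(\delta)+3\log(T/s)+2T$.
\end{proof}

The same barrier gives the existence of the flow. We use two standard facts
about the graphical MCF equation
$w_t=\bigl(\delta_{ij}-w_iw_j/(1+|\nabla w|^2)\bigr)w_{ij}$.
\begin{itemize}
\item[(F1)] For convex, globally Lipschitz initial data on $\RR^n$, there is a
unique solution with bounded gradient that is continuous on
$\RR^n\times[0,\infty)$ and smooth for $t>0$. It is convex at each time. See
\cite{EH89} for existence, and \cite{GGIS} for uniqueness and convexity.
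\item[(F2)] Bounds for $w$ and $\nabla w$ on $U\times[0,t_1]$ give bounds for
all derivatives on compact subsets of $U\times(0,t_1]$. If the initial values
are smooth on the open set $U$, there are such bounds, depending also on the
initial values in $U$, on compact subsets of $U\times[0,t_1]$. See
\cite{EH91,LSU}.
\end{itemize}

\begin{prop}\label{prop:flow}
There is a smooth convex solution $X$ on $D$ with $X(\cdot,0)=X_0$, and
\begin{equation}\label{eq:height}
 \sigma^\alpha X\to\tilde A\quad\text{as }\sigma\to0,
 \text{ uniformly in } D .
\end{equation}
It is the only graphical MCF over the balls $\{|\xi|<\rho(t)\}$ that has these
initial values and tends to $+\infty$ at the lateral boundary.
\end{prop}

\begin{proof}
Choose $r_j\nearrow\rho(0)$, and extend the restriction of $X_0$ to
$[-r_j,r_j]$ by its tangent lines. By (F1), these data generate entire convex
solutions $X^j\ge X_0(0)$, which are rotationally symmetric by uniqueness.
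Lemma~\ref{lem:height}(ii) bounds them uniformly on compact subsets of $D$,
and convexity then bounds their gradients. By (F2), a subsequence converges
smoothly on compact subsets of $D$ to a convex solution $X$ with initial
value $X_0$.

For $0<\eps<1$, Lemma~\ref{lem:height} with $\delta=(1-\eps)\sigma$ gives
\[
 f(\sigma)\le X\le f\bigl((1-\eps)\sigma\bigr)+3\log\frac T{\eps\sigma}+2T .
\]
Multiply by $\sigma^\alpha$, let $\sigma\to0$, and then let $\eps\to0$. Since
$\alpha>0$, this proves \eqref{eq:height}.

Let $Y$ be a second flow as in the statement, and let $\lambda>1$. The
rescaled flow
\begin{equation}\label{eq:rescale}
 Y^\lambda(\xi,t)=\lambda Y(\xi/\lambda,t/\lambda^2)
\end{equation}
is finite and continuous up to the lateral boundary. Convexity of $X_0$ gives
$Y^\lambda\le X+(\lambda-1)X_0(0)$ at $t=0$. The maximum principle preserves
this inequality, because $X\to\infty$ at the lateral boundary. Letting
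$\lambda\searrow1$ gives $Y\le X$, and exchanging the two flows gives $Y=X$.
\end{proof}

Thus $X$ is the flow of \cite{SS14} that is studied in \cite{IW}. In the rest
of the paper $X$ denotes this solution, and $p=X_r$ denotes its slope.

\section{Monotonicity of the slope}\label{sec:monotone}

The next lemma says that a function which is monotone along the parabolic
boundary is monotone on every time slice. We use it twice.

\begin{lemma}\label{lem:monotone}
Let $0\le t_0<T$ and $E=\{t_0\le t<T,\ |r|\le\rho(t)\}$. Let $Z:E\to\RR$ be
continuous, even in $r$, and $C^2$ in the interior of $E$. Assume that
\begin{itemize}
\item[(M1)] at each interior point where $Z_r=0$, one has $Z_t=aZ_{rr}$ for
some $a\ge0$;
\item[(M2)] $Z(\cdot,t_0)$ is nondecreasing on $[0,\rho(t_0)]$;
\item[(M3)] $b(t):=Z(\rho(t),t)$ is nondecreasing.
\end{itemize}
Then $Z(\cdot,t)$ is nondecreasing on $[0,\rho(t)]$ for every $t\in[t_0,T)$.
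\end{lemma}

\begin{proof}
Fix $t_1\in(t_0,T)$ and $\eps>0$. By (M1), the maximum of $Z-\eps(t-t_0)$ over
$E\cap\{t\le t_1\}$ is attained where $t=t_0$ or $|r|=\rho(t)$. By (M2) and
(M3), it is at most $b(t_1)$. As $\eps$ and $t_1$ are arbitrary,
\begin{equation}\label{eq:Zb}
 Z(r,t)\le b(t)\quad\text{on }E .
\end{equation}

Now suppose that
\[
 \Theta=Z(r_1,t)-Z(r_2,t)-\eps(t-t_0)
\]
has a positive maximum on the compact set
$\{0\le r_1\le r_2\le\rho(t),\ t_0\le t\le t_1\}$. At a maximum point we have
$r_1<r_2$. Also $t>t_0$ by (M2), and $r_2<\rho(t)$ by \eqref{eq:Zb}. Hence
$Z(\cdot,t)$ has a local minimum at $r_2$ and a local maximum at $r_1$; if
$r_1=0$, this uses evenness. Then (M1) gives $\Theta_t\le-\eps$, which is
impossible at a maximum with $t>t_0$. So $\Theta\le0$, and we let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:scaling}
If $(r',t')\in D$, $0<t\le t'$ and $0\le r/\sqrt t\le r'/\sqrt{t'}$, then
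$p(r,t)\le p(r',t')$.
\end{lemma}

\begin{proof}
For $\lambda>1$, define $X^\lambda$ as in \eqref{eq:rescale}, and put
$Z=\arctan(X-X^\lambda)$ and $t_0=0$. By \eqref{eq:height}, $Z$ extends
continuously to the lateral boundary with value $\pi/2$, so (M3) holds.
Condition (M2) holds because $X_0'(r)\ge X_0'(r/\lambda)$ for $r\ge0$. Where
$Z_r=0$, the solutions $X$ and $X^\lambda$ have the same slope. Subtracting
their equations gives (M1), with $a=1/(1+p^2)$ if $r\ne0$ and $a=n$ if $r=0$.

Lemma~\ref{lem:monotone} now yields $p(r'/\lambda,t'/\lambda^2)\le p(r',t')$
for all $\lambda\ge1$. Take $\lambda=\sqrt{t'/t}$. Then $r\le r'/\lambda$, so
convexity gives $p(r,t)\le p(r'/\lambda,t)\le p(r',t')$.
\end{proof}

\section{Convergence in the interior region}\label{sec:interior}

The tip of the formal solution $\tilde A\sigma^{-\alpha}$ moves with speed
\[
 c(t)=\alpha\tilde A\,(T-t)^{-\alpha-1}.
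\]
We compare this with the average of $X_t$ near the tip. For $r\ge0$,
integration of \eqref{eq:X} gives
\begin{equation}\label{eq:F}
 F(r,t):=\int_0^rX_t(s,t)\,ds
 =\arctan p(r,t)+m\int_0^1p(\theta r,t)\,\frac{d\theta}\theta .
\end{equation}
The right side is increasing in $p$. Therefore Lemma~\ref{lem:scaling} holds
with $F$ in place of $p$.

\begin{lemma}\label{lem:speed}
As $t\nearrow T$, we have $F(r,t)/(c(t)r)\to1$ uniformly for $0<r\le T-t$.
\end{lemma}

\begin{proof}
Fix $0<\eps<1$. Put $\delta=\eps(T-t)$ and $r_\pm=r\sqrt{1\pm\delta/t}$. As
$t\nearrow T$, uniformly for $0<r\le T-t$,
\begin{equation}\label{eq:points}
 r_\pm/r\to1,\qquad
 \sigma(r_\pm,t\pm\delta)=\bigl(1\mp\eps+o(1)\bigr)(T-t).
\end{equation}
In particular, all the points below lie in $D$ when $t$ is near $T$. By
Lemma~\ref{lem:scaling} for $F$,
\[
 \int_{t-\delta}^tF(r_-,t')\,dt'\le\delta F(r,t)
 \le\int_t^{t+\delta}F(r_+,t')\,dt' .
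\]
The integral on the right equals $\int_0^{r_+}[X(s,t+\delta)-X(s,t)]\,ds$, and
similarly for the one on the left. Since $X$ is nondecreasing in $|r|$, we
obtain
\[
 r_-\bigl[X(0,t)-X(r_-,t-\delta)\bigr]\le\delta F(r,t)
 \le r_+\bigl[X(r_+,t+\delta)-X(0,t)\bigr].
\]
Divide by $\delta\,c(t)\,r=\eps\alpha\tilde A(T-t)^{-\alpha}r$, and apply
\eqref{eq:height} and \eqref{eq:points}. This gives
\[
 \frac{1-(1+\eps)^{-\alpha}}{\alpha\eps}-o(1)\le\frac{F(r,t)}{c(t)r}
 \le\frac{(1-\eps)^{-\alpha}-1}{\alpha\eps}+o(1).
\]
Both outer fractions tend to $1$ as $\eps\to0$.
\end{proof}

\begin{lemma}[Type-II blow-up]\label{lem:bowl}
Let $q(z,t)=p(z/c(t),t)$. For every $L>0$,
\[
 \lim_{t\nearrow T}\ \sup_{0<z\le L}\frac{|q(z,t)-Q(z)|}z=0 .
\]
In particular, $q_z(0,t)\to1/n$.
\end{lemma}

\begin{proof}
Let $\eta>0$. Since $c(t)(T-t)\to\infty$, Lemma~\ref{lem:speed} gives
$|F(z/c(t),t)-z|\le\eta z$ on $[0,L]$ for all $t$ near $T$. Fix such a $t$.
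Subtracting \eqref{eq:Q} from \eqref{eq:F}, we find that on $[0,L]$
\begin{equation}\label{eq:volterra}
 \bigl|\arctan q-\arctan Q+g\bigr|\le\eta z,
 \qquad\text{where }
 g(z)=m\int_0^z\frac{q-Q}{\zeta}\,d\zeta .
\end{equation}

Given $z\in(0,L]$, let $z_*\in(0,z]$ maximize $g^2$ on $[0,z]$; such a point
exists because $g(0)=0$. Then $(g^2)'(z_*)\ge0$, which means that
$g\cdot(q-Q)\ge0$ at $z_*$. So $g$ and $\arctan q-\arctan Q$ do not have
opposite signs there, and \eqref{eq:volterra} gives
$|g(z)|\le|g(z_*)|\le\eta z$. Using \eqref{eq:volterra} again, we get
\[
 |\arctan q-\arctan Q|\le2\eta z\quad\text{on }[0,L].
\]
The lemma follows, since $\eta$ is arbitrary and the tangent is Lipschitz on a
neighborhood of the compact set $\arctan Q([0,L])$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to locate the largest curvature. The principal curvatures of
$\Gamma_t$ are
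\[
 \kappa_1=\dots=\kappa_{n-1}=k:=\frac p{r\sqrt{1+p^2}},
 \qquad \kappa_n=(rk)_r=k+rk_r .
\]
The function $k$ is smooth and even in $r$. Put $S=rk$. The mean curvature is
$H=nk+rk_r$, and \eqref{eq:X} reads $X_t=H(1-S^2)^{-1/2}$. Differentiate this
in $r$ and use $p=S(1-S^2)^{-1/2}$. The result is $S_t=(1-S^2)H_r+HSS_r$, that
is,
\begin{equation}\label{eq:k}
 k_t=(1-S^2)\Bigl(k_{rr}+\frac{n+1}rk_r\Bigr)+k(k+rk_r)(nk+rk_r).
\end{equation}

\begin{lemma}\label{lem:tip}
For all $t$ near $T$, every principal curvature of $\Gamma_t$ lies in
$[0,k(0,t)]$.
\end{lemma}

\begin{proof}
Let $L=(n+2)\sqrt{2m}$. By \eqref{eq:Qlower} and Lemma~\ref{lem:bowl}, we have
$q\ge z/(n+2)$ on $[0,L]$ for $t$ near $T$. If $0\le r\le L/c(t)$, this says
that $p/r\ge c(t)/(n+2)$. If $r\ge L/c(t)$, then convexity gives
$p\ge\sqrt{2m}$, and so $p/r\ge\sqrt{2m}/\rho(t)$. Hence there is $t_0<T$
such that
\begin{equation}\label{eq:thin}
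 p/r\ge(T-t)^{-1/2}\qquad\text{on }D\cap\{t\ge t_0\}.
\end{equation}

For $t\ge t_0$ we may therefore define
\[
 W=k^{-2}-2n(T-t)=r^2+\frac{r^2}{p^2}-2n(T-t),
 \qquad Z=\bigl(\max\{W+T-t_0,\,0\}\bigr)^3 .
\]
The function $Z$ is $C^2$ and even in $r$. We check the hypotheses of
Lemma~\ref{lem:monotone}.
\begin{itemize}
\item[(M1)] Where $Z=0$, we have $Z_t=Z_{rr}=0$. Where $Z>0$ and $Z_r=0$, we
have $k_r=0$. Then \eqref{eq:k} becomes $k_t=ak_{rr}+nk^3$, with $a=1-S^2$ if
$r\ne0$ and $a=n+2$ if $r=0$. Thus $W_t=-2k^{-3}k_t+2n=aW_{rr}$, and so
$Z_t=aZ_{rr}$.
\item[(M2)] By \eqref{eq:thin}, $W(\cdot,t_0)\le(2m+1-2n)(T-t_0)=-(T-t_0)$.
Hence $Z(\cdot,t_0)\equiv0$.
\item[(M3)] By convexity and \eqref{eq:height},
$|p|\ge(X(r,t)-X(0,t))/|r|\to\infty$ as $(r,t)$ approaches any point of the
lateral boundary. So $W$ extends continuously, with boundary value $-2(T-t)$.
This value increases with $t$.
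\end{itemize}
Therefore $Z$ is nondecreasing in $r\ge0$. Once $2n(T-t)<T-t_0$, we have
$W+T-t_0>0$ everywhere, so $W$ is nondecreasing and $k$ is nonincreasing in
$r\ge0$. Together with convexity, this gives $0\le\kappa_n\le k\le k(0,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:G}, the members of $\mathscr G$ are strictly convex and proper
graphs, so they are complete and noncompact. The function
$\tilde A\sigma(r,0)^{-\alpha}$ satisfies \eqref{eq:G}, so $\mathscr G$ is
nonempty. If $X_0$ satisfies \eqref{eq:G}, then so does every smooth even
function $Y_0$ with $|Y_0-X_0|<1$ and $|Y_0''-X_0''|<X_0''$ pointwise. These
inequalities define a Whitney $C^2$ neighborhood of $X_0$, so $\mathscr G$ is
open.

By Proposition~\ref{prop:flow}, the flow exists for $0\le t<T$ and lies inside
the cylinder of radius $\rho(t)$. It escapes to infinity, because
$\min X(\cdot,t)=X(0,t)\ge f(T-t)\to\infty$.

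At the tip, all principal curvatures equal $k(0,t)=c(t)q_z(0,t)$. By
Lemma~\ref{lem:tip}, $|h|$ and $H$ are largest there for $t$ near $T$. By
Lemma~\ref{lem:bowl},
\[
 \sup_{\Gamma_t}|h|=\sqrt n\,k(0,t)=(1+o(1))\frac{c(t)}{\sqrt n}.
\]
Since $\alpha+1=\gamma+1/2$, this proves (1).

The value $\phi=e^{-\gamma\tau}z$ corresponds to $r=\alpha\tilde Az/c(t)$.
Since $2\gamma=2\alpha+1$, we have
\[
 e^{2\gamma\tau}\bigl(y(e^{-\gamma\tau}z,\tau)-y(0,\tau)\bigr)
 =\frac{X(r,t)-X(0,t)}{(T-t)^{\alpha+1}}
 =\frac1{\alpha\tilde A}\int_0^{\alpha\tilde Az}q(\zeta,t)\,d\zeta .
\]
So (2) follows from Lemma~\ref{lem:bowl}.

Finally, $\tau\to\infty$ forces $\sigma\to0$, because $\sigma\le T-t$. The
limit $y\to\infty$ also forces $\sigma\to0$, because $y\le T^\alpha|X|$ and
$X$ is bounded on each compact set $D\cap\{\sigma\ge\delta\}$. In both cases,
\eqref{eq:dictionary} and \eqref{eq:height} give
$(1-\phi^2/2m)^\alpha y\to\tilde A$ uniformly. This proves (3).
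\end{proof}

\begin{remark}
The blow-up also converges smoothly as a flow. Write $c=c(t)$. Since
$c^{-2}=o(T-t)$, we have $c(t+s/c^2)/c\to1$ for bounded $s$.
Lemmas~\ref{lem:speed} and \ref{lem:bowl} then show that
\[
 c\,\bigl[X(z/c,\,t+s/c^2)-X(0,t)\bigr]\to\tilde P(z)+s
\]
locally uniformly in $(z,s)\in\RR^2$, with locally bounded slopes. By (F2),
all derivatives converge.
\end{remark}

\begin{remark}
If $k(\cdot,0)$ is nonincreasing in $r\ge0$, then the largest curvature is at
the tip for \emph{all} $t\in[0,T)$. Indeed, $k(0,0)>0$, and
$p(r,t)\ge p(r/\lambda,t/\lambda^2)$ for $r\ge0$ and arbitrarily large
$\lambda$. So $k>0$ on $D$, and Lemma~\ref{lem:monotone} applies to $Z=W$ with
$t_0=0$. The strict condition $k_r(\cdot,0)/r<0$ defines a subset of
$\mathscr G$ that is open in the Whitney $C^4$ topology. For
$X_0=\tilde A\sigma^{-\alpha}$ we have
$k^{-2}=r^2+m^2(\alpha\tilde A)^{-2}\sigma^{2\alpha+2}$. Hence this subset is
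nonempty whenever $m(\alpha+1)T^{2\alpha+1}<(\alpha\tilde A)^2$.
\end{remark}

\end{document}
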